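\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{hyperref}

\title{Neighbourly families of cubes\\ and the sharpness of Perles' estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{pr}{\sc Proposition}
\newtheorem{lem}[pr]{\sc Lemma}
\newtheorem{thm}[pr]{\sc Theorem}
\newtheorem{cor}[pr]{\sc Corollary}
\newtheorem{rmk}{\sc Remark}
\newenvironment{rem}{\begin{rmk}\rm}{\end{rmk}}
\newtheorem{exm}{\sc Example}
\newenvironment{ex}{\begin{exm}\rm}{\end{exm}}
\newenvironment{proof}{\noindent\textit{Proof.}\ }{\hfill$\square$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\ka}[1]{\mathscr{#1}}

\begin{document}
\maketitle

\begin{abstract}
It is shown that for every $n\ge3$ there are $2^{2n-1}$ combinatorial cubes in $\R^n$, any two of which meet in a set of dimension $n-1$. This is one half of the upper bound of Perles. The same ratio is attained for every simple prism, and for every product of simplices, of dimension at least 3. For congruent Euclidean cubes, and for arbitrary parallelotopes, the maximum is shown to lie between $2^{n-1}$ and $2^n$.
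\end{abstract}

\section{Introduction}

Two $n$-dimensional convex polyhedra in $\R^n$ \textit{touch} if their intersection has dimension $n-1$. A family of such polyhedra is \textit{neighbourly} if its members touch in pairs. It is \textit{nearly neighbourly} if any two members lie on opposite sides of a hyperplane spanned by a facet of each of them. The first property implies the second. We distinguish three kinds of boxes. A \textit{standard box} is a product of $n$ non-degenerate closed intervals, a \textit{parallelotope} is a non-singular affine image of $[0,1]^n$, and a \textit{combinatorial cube} is a convex polytope with the face lattice of $[0,1]^n$.

Neighbourly families in $\R^3$ can be arbitrarily large \cite{Tietze,Bes}, even when their members are congruent \cite{Erickson}. This requires polytopes with many facets. By an argument of Perles \cite{Perles}, a nearly neighbourly family $\ka P$ of polytopes with at most $m$ facets satisfies
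\begin{equation}\label{perles}
|\ka P|\le 2^m.
\end{equation}

Our aim is to find out how much of (\ref{perles}) can be attained when the type of the polytopes is prescribed. Let $\nu(Q)$ be the maximum cardinality of a neighbourly family of polytopes combinatorially equivalent to $Q$. The main result (Theorem \ref{main}) says that if $Q$ is simple, $\dim Q\ge3$, and $k$ facets of $Q$ are parallel to one line, then
$$
\nu(Q)\ge 2^{k+1}.
$$
For simple prisms and products of simplices one can take $k=m-2$. Thus (\ref{perles}) is sharp within the factor 2 for each of these types. In particular, the number $c_n=\nu([0,1]^n)$ satisfies
$$
\tfrac12\,4^n\le c_n\le 4^n\qquad(n\ge3).
$$
By a second construction, the maximum cardinality $r_n$ of a neighbourly family of congruent Euclidean cubes satisfies
$$
\tfrac12\,2^n\le r_n\le 2^n,
$$
and the same is true of parallelotopes (Corollary \ref{rigid}).

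The type studied most thoroughly so far is the simplex, beginning with Bagemihl \cite{Bagemihl}. Zaks constructed $2^n$ touching $n$-simplices \cite{Zaks81} and proved that eight is the maximum for tetrahedra \cite{Zaks91}. Recently Grytczuk, Kisielewicz and Przes\l awski \cite{GKP} obtained $\frac98\,2^n$ simplices for every $n\ge4$. Zaks' bound $2^n$ is the case $k=n-1$ of our theorem.

For standard boxes the maximum of a neighbourly family is only $n+1$ \cite{Zaks85}; see \cite{Alon,AGKP} for contacts of lower dimension. Let $b_n$ be the maximum for nearly neighbourly families of standard boxes. Bojarski, Kisielewicz and Przes\l awski \cite{BKP} proved that $b_3=12$, and lowered (\ref{perles}) to $b_n\le\frac{11}{64}4^n+1$ for $n\ge3$. Their paper is our starting point. Our result shows that their estimate fails for combinatorial cubes in every dimension $n\ge3$, even if the cubes are required to touch. Earlier work on other types is due to Zaks \cite{Zaks79,Zaks18} and Simon \cite{Simon}. The closest appears to be \cite{Zaks18}, known to us from its abstract, where families of three-dimensional pyramids and boxes are built by placing pyramids and prisms in frames. We are not aware of an earlier determination of the order of magnitude of $c_n$ or $r_n$. Table \ref{summary} collects the resulting picture.

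\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}\hline
 & neighbourly & nearly neighbourly\\ \hline
standard boxes & $n+1$ \cite{Zaks85} & $b_n$\\
parallelotopes & $2^{n-1}$ to $2^n$ & $b_n$ to $\beta^n$\\
combinatorial cubes & $2^{2n-1}$ to $2^{2n}$ & $2^{2n-1}$ to $2^{2n}$\\ \hline
\end{tabular}
\caption{Maximum cardinalities for $n\ge3$. Here $\beta=\lim b_n^{1/n}$.\label{summary}}
\end{table}

Two ideas are borrowed from the doubling construction of Zaks \cite{Zaks81}: the separating hyperplanes are arranged in a binary tree, and contacts are forced by making thin pieces cross. Each doubling there uses a new dimension. The new point in Section \ref{construction} is that one direction can serve all levels of the tree. The depth of the tree is then governed by the number of facets rather than by the dimension.

We shall use three elementary facts. The first is Perles' argument, with the extra observation that parallel facets need to be counted only once.

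\begin{pr}\label{upper}
Let $\ka P$ be a neighbourly family of polytopes. If the facets of each member fall into at most $p$ classes of parallel facets, then $|\ka P|\le2^p$.
\end{pr}
\begin{proof}
We may assume that $\ka P$ is finite. For distinct $P,R\in\ka P$, the affine hull $H(P,R)$ of $P\cap R$ separates $P$ from $R$ and contains a facet of each. If $H(P,R)$ and $H(P,R')$ were distinct and parallel, then $P$ would lie between them, and $R$, $R'$ would be disjoint. Hence at most $p$ hyperplanes $H(P,R)$ occur for a given $P$.

Choose one side of each hyperplane $H(P,R)$, uniformly and independently for distinct hyperplanes. Let $E_P$ be the event that the side containing $P$ is chosen for all $H(P,R)$, $R\ne P$. These events are pairwise disjoint, and each has probability at least $2^{-p}$.
\end{proof}

An $n$-polytope is \textit{simple} if each vertex lies in exactly $n$ facets. The next fact is well known (see \cite{Ziegler}).

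\begin{pr}\label{stable}
Let $Q=\{z\colon f_i(z)\ge0,\ i\in[m]\}$ be a simple polytope with $m$ facets, where the $f_i$ are affine functions. There are open neighbourhoods $U_i$ of the $f_i$ such that, whenever $f_i'\in U_i$ for all $i$, the set $Q'=\{z\colon f'_i(z)\ge0,\ i\in[m]\}$ is a polytope combinatorially equivalent to $Q$.
\end{pr}
\begin{proof}
A vertex of $Q$ solves $n$ independent equations $f_i=0$ and satisfies the other inequalities strictly. After a small perturbation it becomes a vertex of $Q'$ with the same set of active indices. The $n$ edges of $Q'$ at this vertex end at the perturbed neighbouring vertices. Since the graph of a pointed polyhedron is connected, $Q'$ has no further vertices and no unbounded edges. So $Q'$ is a polytope with the same vertex--facet incidences as $Q$.
\end{proof}

\begin{pr}\label{contact}
Let $P$ and $R$ be defined by finite systems of affine inequalities. Suppose that the first system contains $\psi\ge0$ and the second contains $-\psi\ge0$, where $\psi$ is non-constant. If some zero of $\psi$ satisfies all the other inequalities of both systems strictly, then $P$ and $R$ touch.
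\end{pr}
\begin{proof}
The set $P\cap R$ lies in the hyperplane $\psi=0$ and contains a relative neighbourhood of that zero.
\end{proof}

\section{Simple polytopes with many facets parallel to a line}\label{construction}

Throughout this section $Q\subset\R^n$ is a simple $n$-polytope with facets $F_1,\dots,F_m$, and $n\ge3$. We suppose that $F_1,\dots,F_k$ are parallel to a line $\ell$. Since $Q$ is bounded, some facet is not parallel to $\ell$; let it be $F_{k+1}$.

Choose affine coordinates $(x,t)\in\R^{n-1}\times\R$ so that $\ell$ is parallel to the $t$-axis, $F_{k+1}$ lies in the hyperplane $t=0$, and $t\ge0$ on $Q$. Then
$$
Q=\{(x,t)\colon f_i(x,t)\ge0,\ i\in[m]\},
$$
where $f_i$ vanishes on $F_i$, the functions $f_1,\dots,f_k$ depend only on $x$, and $f_{k+1}=t$. Fix neighbourhoods $U_i$ as in Proposition \ref{stable}. For $j\in[k+1]$, fix a point $z_j=(p_j,t_j)$ in the relative interior of $F_j$. Thus $f_i(z_j)>0$ for all $i\ne j$.

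For each $i\in[k]$, choose an affine function $h_i$ of $x$ such that
\begin{description}
\item[(A)] $h_i(p_i)=0$, and the linear parts of $f_i$ and $h_i$ are linearly independent;
\item[(B)] both functions $f_i\pm h_i$ belong to $U_i$ and are positive at $p_j$ for every $j\in[k+1]\setminus\{i\}$.
\end{description}
Condition (A) can be met because $n-1\ge2$. Condition (B) is then secured by multiplying $h_i$ by a small positive number.

Let $\delta>0$. For $\sigma\in\{-1,1\}^{k+1}$ and $j\in[k+1]$, we set
$$
L^\sigma_j(x)=\sum_{i<j}\delta^i\bigl(\sigma_if_i(x)+h_i(x)\bigr),
\qquad
\psi^\sigma_j(x,y)=\sigma_j\delta^{-j}\bigl(y-L^\sigma_j(x)\bigr).
$$
The graphs of the functions $L_j^\sigma$ will be the separating hyperplanes. Note that $L^\sigma_j$ depends only on $\sigma_1,\dots,\sigma_{j-1}$, while $\sigma_j$ selects a side of its graph. Define an affine bijection of $\R^n$ by
$$
A_\sigma(x,t)=\bigl(x,\ L^\sigma_{k+1}(x)+\sigma_{k+1}\delta^{k+1}t\bigr).
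$$
Put $f^\sigma_j=\psi^\sigma_j\circ A_\sigma$ for $j\le k+1$, and $f^\sigma_j=f_j$ for $j>k+1$. Finally, let
$$
Q^\sigma=\{z\colon f^\sigma_j(z)\ge0,\ j\in[m]\},\qquad P^\sigma=A_\sigma(Q^\sigma).
$$
The polyhedron $P^\sigma$ is defined by the inequalities $f_j^\sigma\circ A_\sigma^{-1}\ge0$. The first $k+1$ of them read $\psi^\sigma_j\ge0$.

\begin{lem}\label{type}
If $\delta$ is sufficiently small, then every $P^\sigma$ is combinatorially equivalent to $Q$.
\end{lem}
\begin{proof}
Substitution gives $f^\sigma_{k+1}=t=f_{k+1}$ and, for $j\le k$,
\begin{equation}\label{expansion}
f^\sigma_j=f_j+\sigma_jh_j+\sigma_j\Bigl(\sum_{j<i\le k}\delta^{i-j}(\sigma_if_i+h_i)+\sigma_{k+1}\delta^{k+1-j}t\Bigr).
\end{equation}
Every term in the large bracket contains a positive power of $\delta$. Hence
\begin{equation}\label{limit}
f^\sigma_j\longrightarrow f_j+\sigma_jh_j\quad\text{as }\delta\to0\qquad(j\le k).
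\end{equation}
By (B), for small $\delta$ we have $f^\sigma_j\in U_j$ for all $\sigma$ and all $j\in[m]$. Proposition \ref{stable} applies to $Q^\sigma$, and $P^\sigma$ is an affine image of $Q^\sigma$.
\end{proof}

\begin{lem}\label{touch}
If $\delta$ is sufficiently small, then $P^\sigma$ and $P^\tau$ touch whenever $\sigma\ne\tau$.
\end{lem}
\begin{proof}
There are finitely many pairs, so we may fix one. Let $j$ be the first index at which $\sigma$ and $\tau$ differ; say $\sigma_j=1$ and $\tau_j=-1$. Then
$$
L^\sigma_j=L^\tau_j\quad\text{and}\quad\psi^\tau_j=-\psi^\sigma_j.
$$
We claim that for small $\delta$ there is a point $z(\delta)=(x(\delta),t_j)$ such that
\begin{equation}\label{system}
f^\sigma_j(z(\delta))=f^\tau_j(z(\delta))=0,
\end{equation}
and $z(\delta)\to z_j$ as $\delta\to0$.

If $j=k+1$, then both functions equal $t$, and we take $z(\delta)=z_{k+1}$. Let $j\le k$. By (A), there is a two-dimensional plane $E\subseteq\R^{n-1}$ through $p_j$ on which $(f_j,h_j)$ is a system of affine coordinates. For $x(\delta)\in E$, condition (\ref{system}) is a linear system of two equations in two unknowns. By (\ref{limit}), its coefficients tend to those of
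$$
f_j+h_j=0,\qquad f_j-h_j=0.
$$
The latter system is non-singular and has the solution $p_j$. This proves the claim.

The points $A_\sigma(z(\delta))$ and $A_\tau(z(\delta))$ have the same first component $x(\delta)$. By (\ref{system}), both lie on the graph of $L^\sigma_j=L^\tau_j$. So they are one and the same point $w$, and $\psi_j^\sigma(w)=0$.

Now let $i\in[m]\setminus\{j\}$. The value at $w$ of the $i$-th defining function of $P^\sigma$ is $f^\sigma_i(z(\delta))$. As $\delta\to0$, it tends to $(f_i+\sigma_ih_i)(p_j)$ if $i\le k$, and to $f_i(z_j)$ if $i>k$. These limits are positive by (B) and the choice of $z_j$. The same holds for $P^\tau$. Therefore Proposition \ref{contact} applies at $w$ when $\delta$ is small.
\end{proof}

The two lemmas yield our main result.

\begin{thm}\label{main}
Let $Q$ be a simple polytope of dimension $n\ge3$. If $k$ facets of $Q$ are parallel to a common line, then
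$$
\nu(Q)\ge2^{k+1}.
$$
\end{thm}

\begin{rem}\label{close}
The neighbourhoods $U_i$ can be taken as small as we please. Hence, for any $\varepsilon>0$, the family can be chosen so that each member is an affine image of a polytope whose vertices are within $\varepsilon$ of the corresponding vertices of $Q$.
\end{rem}

\begin{rem}
It is enough to assume that the hyperplanes of $k$ facets pass through a common point outside $Q$. Some hyperplane through this point misses $Q$, and a projective transformation sending it to infinity makes the $k$ facets parallel to a line.
\end{rem}

\section{Prisms. Combinatorial cubes}

\begin{cor}\label{products}
Let $Q=\Delta\times R$, where $\Delta$ is a simplex of positive dimension and $R$ is a simple polytope or a point. If $\dim Q\ge3$ and $Q$ has $m$ facets, then
$$
2^{m-1}\le\nu(Q)\le2^m.
$$
The same bounds hold for the maximum cardinality of a nearly neighbourly family of polytopes combinatorially equivalent to $Q$.
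\end{cor}
\begin{proof}
The polytope $Q$ is simple. An edge of $\Delta$ lies in all but two facets of $\Delta$. Its direction is also parallel to every facet of $Q$ of the form $\Delta\times G$. So Theorem \ref{main} applies with $k=m-2$. The upper bound is (\ref{perles}).
\end{proof}

For instance, $\R^3$ contains a neighbourly family of $2^{k+1}$ combinatorial prisms over a $k$-gon, for every $k\ge3$.

For cubes the upper bound can be lowered with the help of \cite{GKP}. Consider words of a common length over $\{0,1,*\}$. The \textit{support} of a word is the set of positions at which it is not $*$. Two words \textit{conflict} at a position if one has 0 and the other has 1 there. Let $M_m$ be the maximum number of words with pairwise different $m$-element supports, any two of which conflict at exactly one position. It is proved in \cite{GKP} that
\begin{equation}\label{codes}
M_m<\tfrac{35}{46}\,2^m\quad(m\ge2),\qquad M_m=3\cdot2^{m-2}\quad(2\le m\le8).
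\end{equation}

\begin{thm}\label{cubes}
For every $n\ge3$,
$$
\tfrac12\,4^n\le c_n<\tfrac{35}{46}\,4^n.
$$
Moreover, $32\le c_3\le48$ and $128\le c_4\le192$.
\end{thm}
\begin{proof}
The lower bounds follow from Corollary \ref{products}. By (\ref{codes}), it remains to show that $c_n\le M_{2n}$.

Given a neighbourly family of combinatorial cubes, list all their facet hyperplanes and label the sides of each by 0 and 1. To a member $P$ assign the word which records the side containing $P$ at each of its $2n$ facet hyperplanes, and has $*$ elsewhere. The words of distinct members $P$ and $R$ conflict at $H=H(P,R)$. They conflict nowhere else, since $\dim(P\cap R)=n-1$.

Suppose that these words have the same support. Then $P$ and $R$ have all their facet inequalities in common, except the one given by $H$. Let $G$ be the hyperplane of the facet of $P$ opposite to $P\cap H$. Take $a\in P\cap G$ and $b\in R\cap G$. The segment $[a,b]$ lies in $G$, satisfies all the common inequalities, and meets $H$. Hence $P\cap G\cap H\ne\emptyset$. This is impossible, as opposite facets of a cube are disjoint.
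\end{proof}

The parameters of the construction can be given explicitly for cubes.

\begin{ex}
Let $Q=[-1,1]^{n-1}\times[0,1]$ and $k=2n-2$. Writing $x_n$ for $x_1$, take
$$
f_{2i-1}=1-x_i,\quad f_{2i}=1+x_i,\quad h_{2i-1}=h_{2i}=\tfrac14x_{i+1}\quad(i\in[n-1]),\qquad\delta=\tfrac1{100}.
$$
The $2^{2n-1}$ polytopes $P^\sigma$ are then given by
$$
\sigma_j\bigl(y-L^\sigma_j(x)\bigr)\ge0\quad(j\in[2n-1]),\qquad
\sigma_{2n-1}\bigl(y-L^\sigma_{2n-1}(x)\bigr)\le\delta^{2n-1}.
$$
Let us check that these constants are small enough. Measure an affine function by the sum of the absolute values of its coefficients. For $j\le k$, the bracket in (\ref{expansion}) has norm less than $\frac94\cdot\frac1{99}=\frac1{44}$. So $f^\sigma_j-f_j$ has norm less than $\frac3{11}$.

Let $0\le t\le1$. Suppose that either $(x,t)\in Q^\sigma$, or one function of each pair $f^\sigma_{2i-1},f^\sigma_{2i}$, $i\in[n-1]$, vanishes at $(x,t)$. Then $\|x\|_\infty\le1+\frac3{11}\max(1,\|x\|_\infty)$, whence $\|x\|_\infty\le\frac{11}8$. Consequently, the sum of each pair is at least $\frac54$ at $(x,t)$. Choosing $t\in\{0,1\}$ and one equation from each pair gives a diagonally dominant system. The solutions of these $2^n$ systems are therefore exactly the vertices of $Q^\sigma$, and $Q^\sigma$ is a combinatorial cube.

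To solve (\ref{system}) for $j\in\{2i-1,2i\}$, $i\in[n-1]$, put $t=\frac12$ and $x_l=0$ for $l\ne i,i+1$. The equations become
$$
f_j=-\tfrac12(e_++e_-),\qquad x_{i+1}=2(e_--e_+),
$$
where $e_\pm$ are affine functions of norm less than $\frac1{44}$. On the square $|f_j|\le\frac1{10}$, $|x_{i+1}|\le\frac1{10}$ we have $|e_\pm|\le\frac1{40}$. By Brouwer's theorem the square contains a solution. There $f^\sigma_l$ and $f^\tau_l$ are at least $\frac9{10}-\frac3{10}$ for all $l\in[k]\setminus\{j\}$. For $j=2n-1$ the origin serves as the required point.
\end{ex}

\section{Congruent cubes}

The polytopes of Section \ref{construction} are flattened affine images of perturbations of $Q$, so that construction says nothing about Euclidean cubes. We now return to one doubling per dimension. Zaks' doubling stretches the two halves by affine maps, which destroys right angles. We avoid the stretching by building the second half on a much finer scale than the first.

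A \textit{right wedge} in $\R^n$ is a set
$$
\{z\colon\langle u_i,z\rangle\ge a_i,\ i\in[n-1]\},
$$
where $u_1,\dots,u_{n-1}$ are orthonormal. All right wedges in $\R^n$ are congruent. The only right wedge in $\R^1$ is the whole line. We write $e_1,\dots,e_n$ for the standard basis.

\begin{lem}\label{wedges}
Let $n\ge1$ and $\varepsilon>0$, and let $J\subset[0,1]$ be a non-empty open interval. There is a neighbourly family of $2^{n-1}$ right wedges in $\R^n$ such that each member $W$ has the following properties:
\begin{itemize}
\item[$(1)$] $s_We_1\in\operatorname{int}W$ for some $s_W\in J$;
\item[$(2)$] $\operatorname{dist}(se_1,W)<\varepsilon$ for every $s\in[0,1]$.
\end{itemize}
\end{lem}
\begin{proof}
For $n=1$ take $\{\R\}$. Suppose that the lemma holds in dimension $n$ for all $\varepsilon$ and $J$. To prove it in dimension $n+1$, choose $\theta\in J$, and let $J_-$ and $J_+$ be the parts of $J\setminus\{\theta\}$ to the left and to the right of $\theta$.

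Let $\ka A$ be a family in $\R^n$ corresponding to $\varepsilon/2$ and $J_-$. Choose $0<\eta\le\varepsilon/2$ so that each $A\in\ka A$ contains the open ball of radius $\eta$ centred at $s_Ae_1$. Then let $\ka B$ be a family corresponding to $\eta$ and $J_+$. By (2), every $B\in\ka B$ meets each of these balls. Therefore
\begin{equation}\label{cross}
\dim(A\cap B)=n\qquad(A\in\ka A,\ B\in\ka B).
\end{equation}
Consider the $2^n$ right wedges
$$
A^+=A\times[0,\infty)\quad(A\in\ka A),\qquad B^-=B\times(-\infty,0]\quad(B\in\ka B)
$$
in $\R^{n+1}$. Two wedges of the same kind touch because $\ka A$ and $\ka B$ are neighbourly. Two wedges of different kinds touch by (\ref{cross}). Each wedge is at distance less than $\varepsilon/2$ from every point $se_1$, $s\in[0,1]$.

It remains to restore (1). Let $\rho_\alpha$ be the rotation, parallel to the plane spanned by $e_1$ and $e_{n+1}$, for which
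$$
\rho_\alpha(se_1)=\bigl(\theta+(s-\theta)\cos\alpha\bigr)e_1+(\theta-s)\sin\alpha\;e_{n+1}.
$$
Since $s_A<\theta<s_B$, for small $\alpha>0$ we have
$$
\rho_\alpha(s_Ae_1)\in\operatorname{int}A^+,\qquad\rho_\alpha(s_Be_1)\in\operatorname{int}B^-
$$
for all $A$ and $B$. We may also assume that $\rho_\alpha$ moves every point $se_1$, $s\in[0,1]$, by less than $\varepsilon/2$. The images of our wedges under $\rho_\alpha^{-1}$ satisfy (1) and (2).
\end{proof}

\begin{thm}\label{congruent}
Let $n\ge2$. Suppose that an $n$-polytope $Q$ has an edge which lies in exactly $n-1$ facets, and that these facets are pairwise perpendicular. Then there is a neighbourly family of $2^{n-1}$ congruent copies of $Q$.
\end{thm}
\begin{proof}
Take a family $\ka W$ from Lemma \ref{wedges}, and an open ball $D$ which meets $W\cap W'$ for all distinct $W,W'\in\ka W$. By convexity, $\dim(D\cap W\cap W')=n-1$.

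For each $W\in\ka W$, place a congruent copy of $Q$ inside $W$ so that the two sets coincide near the midpoint of the distinguished edge. Enlarge this copy about that midpoint by a factor $\lambda$, common to all $W$, and call the result $Q_W$. For large $\lambda$,
$$
D\cap W\subseteq Q_W\subseteq W\qquad(W\in\ka W).
$$
Hence the polytopes $Q_W$ touch in pairs. Rescaling the whole family by $1/\lambda$ completes the proof.
\end{proof}

The theorem applies to every rectangular box. It also applies to the simplex with vertices $0,e_1,\dots,e_n$, which gives $2^{n-1}$ touching congruent simplices. The facets of a parallelotope form $n$ parallel pairs, so Proposition \ref{upper} provides a matching upper bound.

\begin{cor}\label{rigid}
Let $n\ge2$, and let $p_n$ be the maximum cardinality of a neighbourly family of parallelotopes in $\R^n$. Then
$$
2^{n-1}\le r_n\le p_n\le2^n.
$$
\end{cor}

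\begin{rem}
By Remark \ref{close}, the $2^{2n-1}$ cubes of Theorem \ref{cubes} can be taken arbitrarily close to parallelotopes in the affine sense. The drop from order $4^n$ to order $2^n$ occurs only when opposite facets are required to be exactly parallel.
\end{rem}

\section{Nearly neighbourly parallelotopes}

Passing from standard boxes to parallelotopes raises the maximum of a neighbourly family from $n+1$ to at least $2^{n-1}$. For nearly neighbourly families it leaves the exponential rate unchanged. Indeed, taking products gives $b_kb_l\le b_{k+l}$ (see \cite{BKP}), and $b_n\le4^n$. So $\beta=\lim b_n^{1/n}$ exists by Fekete's lemma, and we have the following.

\begin{pr}
A nearly neighbourly family $\ka P$ of parallelotopes in $\R^n$ has at most $\beta^n$ members.
\end{pr}
\begin{proof}
The family is finite by (\ref{perles}). Choose linear forms $u_1,\dots,u_d$, one for each direction of a facet occurring in $\ka P$. Each member has the form
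$$
P=\{z\colon u_j(z)\in I_j(P),\ j\in S(P)\},
$$
where $S(P)\subseteq[d]$ has $n$ elements and the $I_j(P)$ are intervals. For $P\ne R$ there is $j\in S(P)\cap S(R)$ such that $I_j(P)$ and $I_j(R)$ have exactly one common point.

A sequence $(P_1,\dots,P_q)\in\ka P^q$ prescribes the interval $I_j(P_i)$ in the coordinate $(i,j)$ of $\R^{qd}$, for $i\in[q]$ and $j\in S(P_i)$. Fill the other $q(d-n)$ coordinates with each member, in turn, of a maximum nearly neighbourly family of standard boxes of that dimension (we put $b_0=1$). Two boxes arising from different sequences have intervals with exactly one common point in a prescribed coordinate. For two boxes arising from the same sequence this happens in one of the other coordinates. Thus
$$
|\ka P|^q\,b_{q(d-n)}\le b_{qd}.
$$
Taking $q$-th roots and letting $q\to\infty$, we obtain $|\ka P|\,\beta^{d-n}\le\beta^d$.
\end{proof}

\section{Concluding remarks}

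The numbers $c_n$, $r_n$ and $p_n$ are determined here within the factor 2, but not exactly. We do not determine the growth rate $\beta$ of the numbers $b_n$.

The family of Theorem \ref{cubes} is optimal among families of the same tree-like structure. Following \cite{GKP}, call three members a \textit{rainbow triple} if their three contacts span three different hyperplanes. Our family has no such triple: at the first index where three sign vectors are not all equal, one hyperplane separates one of the polytopes from the other two. It is shown in \cite[Section 5]{GKP} that a set of words as in the definition of $M_m$ which has no rainbow triple has at most $2^{m-1}$ elements. So $2^{2n-1}$ is the exact maximum for neighbourly families of combinatorial cubes without rainbow triples. For simplices, rainbow triples allow more than one half of (\ref{perles}) in dimensions $n\ge4$ \cite{GKP}. We do not know whether the same happens for cubes, or whether $c_n=2^{2n-1}$ for all $n\ge3$.

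\end{document}
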